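\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{A short proof of Wasserstein bounds for Euler schemes\\ without log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Majka, Mijatovi\'c and Szpruch bounded the $L^1$ and $L^2$ Wasserstein distances between an Euler scheme and the invariant law of the underlying SDE, for drifts that are Lipschitz and contractive only at infinity. We give a short, self-contained proof of their theorem. Under the mirror coupling, the expectation of any odd function of the distance is a one-dimensional Gaussian integral. We therefore build the cost from two smooth odd functions. For the first the integral is known exactly, and for the second it is bounded by one application of Taylor's formula. The result is a one-step contraction with an explicit dimension-free rate, valid for a larger range of step sizes. No truncation of the coupling, piecewise construction of the cost or moment bound for the Euler scheme is needed.
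\end{abstract}

\section{Introduction}

We are concerned with the long-time accuracy of the Markov chain
\begin{equation}\label{euler}
X_{k+1}=X_k+hb(X_k)+\sqrt h\,\xi_{k+1}\,,\qquad X_0\sim\mu_0\,,
\end{equation}
as an approximation of the invariant law $\pi$ of the diffusion
\begin{equation}\label{sde}
dY_t=b(Y_t)\,dt+dW_t
\end{equation}
in $\bR^d$. The $\xi_k$ are independent standard Gaussian vectors, $W$ is a Brownian motion, and $\mu_0$ has a finite second moment. We write $\cL(X)$ for the law of $X$. For an increasing cost $f:[0,\infty)\to[0,\infty)$ we set
\[
W_f(\mu,\nu):=\inf\{\E f(|X-Y|):X\sim\mu,\ Y\sim\nu\}\,.
\]
The costs $r$ and $r^2$ give $W_1$ and $W_2^2$. The drift need not be a gradient. It is subject only to the following conditions.

\begin{assumption}[Contractivity at infinity]\label{ass}
There are constants $L,K,\cR>0$ such that, for all $x,y\in\bR^d$,
\begin{align}
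|b(x)-b(y)|&\le L|x-y|\,,\label{lip}\\
\langle x-y,b(x)-b(y)\rangle&\le-K|x-y|^2\qquad\text{if }|x-y|>\cR\,.\label{diss}
\end{align}
\end{assumption}

These conditions force $K\le L$. Our purpose is to give a simple proof of the main result of Majka, Mijatovi\'c and Szpruch \cite[Theorem 1.2]{MMS}.

\begin{theorem}\label{main}
Let Assumptions \ref{ass} hold. There are a function $f$ and positive constants $c$, $C_1$, $C_2$, $\widetilde c_1$, $\widetilde c_2$ such that, for all $0<h\le K/L^2$ and $k\ge0$,
\begin{align}
W_2(\cL(X_k),\pi)&\le C_2(1-ch/2)^{k/2}\,W_f(\mu_0,\pi)^{1/2}+\widetilde c_2\,h^{1/4}\,,\label{mainW2}\\
W_1(\cL(X_k),\pi)&\le C_1(1-ch/2)^{k}\,W_1(\mu_0,\pi)+\widetilde c_1\,h^{1/2}\,.\label{mainW1}
\end{align}
The function $f$ is comparable to $r+r^2$ and satisfies $f(r)\ge r$, so \eqref{mainW1} also holds with $W_f(\mu_0,\pi)$ on the right. It depends only on $L,K,\cR$, as do $c,C_1,C_2$. The constants $\widetilde c_1,\widetilde c_2$ are of order $\sqrt d$ and do not depend on $\mu_0$.
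\end{theorem}

Formulas for $f$ and all the constants are given in \eqref{deff}, \eqref{defMc} and \eqref{constants}. The corresponding bound for randomised drifts, \cite[Theorem 1.4]{MMS}, follows in a few more lines (Section \ref{secRandom}). The weak error and multi-level results of \cite{MMS} are not treated here.

The difficulty in Theorem \ref{main} is to couple two Euler steps $X',Y'$, started at $x,y$, so that
\begin{equation}\label{goal}
\E f(|X'-Y'|)\le(1-ch)f(|x-y|)
\end{equation}
for a cost that is linear at zero and quadratic at infinity. For diffusions, contraction in concave costs was obtained by Eberle \cite{E} using the reflection coupling \cite{LR}, and superlinear costs were introduced by Luo and Wang \cite{LW}. In discrete time It\^o's formula is unavailable. Eberle and Majka \cite{EM} replace it, for concave costs, by a lower bound on the fluctuations of $|X'-Y'|$ in a window of width about $\sqrt h$. To reach quadratic costs, \cite{MMS} truncates their coupling in two ways, proves the moment estimates again for the new coupling, and glues a parabola to a concave function. Inequality \eqref{goal} is then checked in three ranges of $|x-y|$, each with subcases, under six restrictions on $h$.

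Several later papers return to this problem. Huang, Majka and Wang \cite{HMW} streamline the method and extend it to general noise. For superlinear costs they still use a coupling with bounded increments, a fluctuation bound, a piecewise cost and four ranges of distances. De Bortoli and Durmus \cite{DD} iterate the coupling to obtain a minorisation condition and combine it with a drift condition; their $W_p$ bounds, $p>1$, lose a little in the exponent. Sticky couplings \cite{DEEGM} handle uniformly bounded perturbations of the drift through the study of an auxiliary chain. Contraction in $W_1$ is known for tamed and implicit schemes \cite{BMW,LLW}. Contraction in $W_2$ itself has been proved under further hypotheses, such as large diffusivity \cite{LMM,Mon}.

Our approach keeps the untruncated coupling of \cite{EM} and uses an identity in place of the fluctuation estimates. For every \emph{odd} function $F$ of polynomial growth,
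\begin{equation}\label{introid}
\E F(|X'-Y'|)=\E F\big(|\hat x-\hat y|+2\sqrt h\,Z\big)\,,\qquad \hat x:=x+hb(x)\,,\quad Z\sim N(0,1)\,.
\end{equation}
We apply it to a linear combination of $\int_0^re^{-Ls^2}ds$ and $r\sqrt{1+\theta r^2}$. The whole proof of \eqref{goal}, including that of \eqref{introid}, is Section \ref{secProof}.

\begin{remark}[Origin of the ingredients]
Identity \eqref{introid} is the classical method of images for Brownian motion absorbed at zero. That the mirror coupling maps error functions to error functions underlies the total variation bounds of Durmus and Moulines \cite{DM} and of \cite{DD}. Costs whose derivative has a Gaussian factor go back to \cite{CW,E}. Adding a Lyapunov function to a bounded cost is the device of \cite{HM,EGZ}, and the comparison of the diffusion with the scheme through an auxiliary coupled chain is taken from \cite{MMS}. What we have not seen elsewhere is the choice of a Lyapunov function that is itself a smooth odd function of the distance. This lets \eqref{introid} treat the concave and convex parts of the cost together, in one step.
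\end{remark}

\section{Contraction for Euler schemes and its consequences}

From now on Assumptions \ref{ass} hold and $0<h\le K/L^2$. In particular $Kh\le Lh\le1$.

\subsection{Motivation}

By \eqref{introid}, the noise acts on an odd cost by Gaussian smoothing. Smoothing an error function only shrinks its argument. With a suitable width this outweighs the factor $1+Lh$ by which the drift can expand distances, and leaves a gain of order $hr$ for $r\le\cR$. An error function is bounded, so we must add a term of quadratic growth, whose loss has to be $O(hr)$ near zero. The odd extension $r|r|$ of $r^2$ is too rough for this: it loses about $\sqrt h\,r$. The smooth odd function $r\sqrt{1+\theta r^2}$ loses at most $6\theta hr$.

\subsection{Coupling and cost function}

Fix $x,y\in\bR^d$, and let $p$ and $q$ be the densities of $N(\hat x,hI)$ and $N(\hat y,hI)$. Let $T$ be the orthogonal reflection of $\bR^d$ in a hyperplane that exchanges $\hat x$ and $\hat y$, or the identity if $\hat x=\hat y$. Given independent $\xi\sim N(0,I)$ and $\zeta$ uniform on $[0,1]$, the \emph{mirror coupling} is
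\begin{equation}\label{mirror}
X':=\hat x+\sqrt h\,\xi\,,\qquad
Y':=\psi(x,y,\xi,\zeta):=\begin{cases}X'&\text{if }\zeta\, p(X')\le q(X')\,,\\ TX'&\text{otherwise.}\end{cases}
\end{equation}
For $0\le\theta\le K/24$ and $r\in\bR$ define
\begin{equation}\label{deff}
g(r):=\int_0^re^{-Ls^2}\,ds\,,\qquad V_\theta(r):=r\sqrt{1+\theta r^2}\,,\qquad f_\theta:=V_\theta+Mg\,,\qquad f:=f_{K/24}\,,
\end{equation}
with the constants
\begin{equation}\label{defMc}
M:=13\,e^{L\cR^2}\sqrt{1+K\cR^2/24}\,,\qquad c:=\frac{K}{4(1+M)}\,,\qquad A:=\sqrt{24/K}\,.
\end{equation}
All these functions are odd and increasing. For $r\ge0$ we have $0\le g(r)\le r\le V_\theta(r)$, and hence
\begin{equation}\label{compare}
\max\big(r,\sqrt\theta\,r^2\big)\le V_\theta(r)\le f_\theta(r)\le(1+M)V_\theta(r)\,.
\end{equation}
We will use $\theta=0$ for $W_1$ and $\theta=K/24$ for $W_2$.

\begin{theorem}\label{contraction}
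For all $x,y\in\bR^d$ and $0\le\theta\le K/24$, the pair \eqref{mirror} satisfies $Y'\sim N(\hat y,hI)$ and
\[
\E f_\theta(|X'-Y'|)\le(1-ch)f_\theta(|x-y|)\,.
\]
\end{theorem}

This takes the place of both contraction results used in \cite{MMS}, Theorems 2.1 and 2.6 there. We prove it in Section \ref{secProof}. First we deduce that any process which nearly follows the Euler recursion stays close to the scheme.

\begin{theorem}\label{perturbation}
Let $(\widetilde X_k)_{k\ge0}$ and $(\xi_k)_{k\ge1}$ be adapted to a filtration $(\mathcal F_k)$, with $\E|\widetilde X_0|^2<\infty$ and with $\xi_{k+1}\sim N(0,I)$ independent of $\mathcal F_k$. Suppose that, for some $\delta\ge0$ and all $k\ge0$,
\begin{equation}\label{perturbed}
\widetilde X_{k+1}=\widetilde X_k+hb(\widetilde X_k)+\sqrt h\,\xi_{k+1}+h\Delta_k\,,\qquad \E|\Delta_k|^2\le\delta^2\,.
\end{equation}
Then $\mu_k:=\cL(X_k)$ and $\nu_k:=\cL(\widetilde X_k)$ satisfy
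\begin{align}
W_1(\mu_k,\nu_k)&\le(1+M)(1-ch/2)^k\,W_1(\mu_0,\nu_0)+2(1+M)\,\delta/c\,,\label{pertW1}\\
W_2(\mu_k,\nu_k)^2&\le A(1-ch/2)^k\,W_f(\mu_0,\nu_0)+2A(1+M)\,\delta/c+6\,\delta^2/c^2\,.\label{pertW2}
\end{align}
\end{theorem}

\begin{proof}
Let $r,s\ge0$. Since $g$ is $1$-Lipschitz and $V_\theta(r)$ is the length of the vector $(r,\sqrt\theta\,r^2)$,
\[
f_\theta(r+s)\le f_\theta(r)+(1+M)s+\sqrt\theta\,(2rs+s^2)\,.
\]
Using $2rs\le\frac{ch}2r^2+\frac2{ch}s^2$, \eqref{compare} and $ch\le1$, we get
\begin{equation}\label{triangle}
f_\theta(r+s)\le(1+ch/2)f_\theta(r)+(1+M)s+3\sqrt\theta\,s^2/(ch)\,.
\end{equation}

Adjoin i.i.d.\ uniform variables $\zeta_0,\zeta_1,\dots$, independent of all the $\mathcal F_k$. Use $\widetilde X_0$ and $\zeta_0$ to generate $G_0$ so that $(G_0,\widetilde X_0)$ is any prescribed coupling of $\mu_0$ and $\nu_0$. Then put
\[
S_{k+1}:=\widetilde X_k+hb(\widetilde X_k)+\sqrt h\,\xi_{k+1}\,,\qquad G_{k+1}:=\psi(\widetilde X_k,G_k,\xi_{k+1},\zeta_{k+1})\,,
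\]
and $u_k:=\E f_\theta(|G_k-\widetilde X_k|)$. The pair $(\xi_{k+1},\zeta_{k+1})$ is independent of $(\widetilde X_k,G_k)$. Theorem \ref{contraction} therefore shows that $G_k\sim\mu_k$ for all $k$, and that $\E f_\theta(|G_{k+1}-S_{k+1}|)\le(1-ch)u_k$. Now \eqref{triangle} with $r=|G_{k+1}-S_{k+1}|$ and $s=h|\Delta_k|$ gives
\[
u_{k+1}\le(1-ch/2)u_k+h\big((1+M)\delta+3\sqrt\theta\,\delta^2/c\big)\,.
\]
Summing the geometric series,
\[
u_k\le(1-ch/2)^ku_0+2(1+M)\,\delta/c+6\sqrt\theta\,\delta^2/c^2\,.
\]
Take the infimum over the initial coupling and apply \eqref{compare}. The case $\theta=0$ gives \eqref{pertW1}, and the case $\theta=K/24=A^{-2}$ gives \eqref{pertW2}.
\end{proof}

\subsection{The unadjusted Langevin algorithm}

It remains to check that the stationary diffusion satisfies \eqref{perturbed} with $\delta$ of order $\sqrt{dh}$. Set
\[
D:=d+4L\cR^2+|b(0)|^2/K\,.
\]

\begin{proof}[Proof of Theorem \ref{main}]
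Assumptions \ref{ass} give $\langle x,b(x)-b(0)\rangle\le2L\cR^2-K|x|^2$ for every $x$. Also $2\langle x,b(0)\rangle\le K|x|^2+|b(0)|^2/K$. Hence
\begin{equation}\label{lyap}
2\langle x,b(x)\rangle+d\le D-K|x|^2\,.
\end{equation}
By It\^o's formula, $\E_x|Y_t|^2\le e^{-Kt}|x|^2+D/K$. An invariant law $\pi$ thus exists by the Krylov--Bogolyubov theorem, and any such law satisfies
\[
\int(|x|^2\wedge n)\,d\pi\le\int\big((e^{-Kt}|x|^2+D/K)\wedge n\big)\,d\pi\,.
\]
Letting $t\to\infty$ and then $n\to\infty$ gives $\int|x|^2d\pi\le D/K$.

Let $Y_0\sim\pi$, and write $\|\cdot\|$ for the $L^2$ norm. Since $|b(0)|\le\sqrt{KD}\le L\sqrt{D/K}$, we have $\|b(Y_t)\|\le2L\sqrt{D/K}$. As $L\sqrt h\le\sqrt K$, it follows that for $kh\le t\le(k+1)h$,
\[
\|Y_t-Y_{kh}\|\le2Lh\sqrt{D/K}+\sqrt{dh}\le3\sqrt{Dh}\,.
\]
So $\widetilde X_k:=Y_{kh}$ satisfies \eqref{perturbed} with
\[
\xi_{k+1}=\frac{W_{(k+1)h}-W_{kh}}{\sqrt h}\,,\qquad\Delta_k=\frac1h\int_{kh}^{(k+1)h}\big(b(Y_t)-b(Y_{kh})\big)\,dt\,,\qquad\delta=3L\sqrt{Dh}\,.
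\]
Apply Theorem \ref{perturbation}, with $\nu_k=\pi$ for all $k$. Since $1+M=K/(4c)$ and $D\ge1$, the last two terms of \eqref{pertW2} add up to
\[
\big(3\sqrt6\,L\sqrt{KDh}+54L^2Dh\big)/c^2\le64\,LD\sqrt{Kh}/c^2\,.
\]
This proves \eqref{mainW2} and \eqref{mainW1} with
\begin{equation}\label{constants}
C_1=1+M\,,\qquad C_2=\sqrt A\,,\qquad\widetilde c_1=\frac{6(1+M)L\sqrt D}{c}\,,\qquad\widetilde c_2=\frac{8K^{1/4}\sqrt{LD}}{c}\,.
\end{equation}
Letting $k\to\infty$ and then $h\to0$ in \eqref{mainW1} also shows that $\pi$ is unique.
\end{proof}

\begin{remark}
Stationarity was used only to bound $\E|Y_t|^2$. For any square integrable $Y_0$, the same proof bounds the distances between $\cL(X_k)$ and $\cL(Y_{kh})$, as in \cite[Theorem 2.9]{MMS}. One replaces $D$ by $\max(D,K\,\E|Y_0|^2)$.
\end{remark}

\begin{remark}[Comparison of constants]
The condition $h\le K/L^2$ is the first of the six restrictions in \cite[Theorem 2.1]{MMS}. Our rate satisfies $c\ge\frac K{56}e^{-2L\cR^2}$. The rate stated there is at most $\frac K4e^{-6L\cR^2/c_0}$, with a numerical constant $c_0\le1/120$. Thus we lose at most an absolute factor when $L\cR^2$ is small, and we improve the exponent.

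For fixed $L,K,\cR$ and $|b(0)|$, the bias given by \eqref{pertW2} is $O\big((dh)^{1/4}+(dh)^{1/2}\big)$. Up to logarithms, accuracy $\varepsilon\le1$ in $W_2$ is therefore reached in $O(d/\varepsilon^4)$ steps, against $O(d^2/\varepsilon^4)$ in \cite[Remark 1.9]{MMS}. We do not claim that this is optimal. For gradient drifts, log-Sobolev methods give a better power of $\varepsilon$ \cite{VW}.
\end{remark}

\subsection{Randomised drifts}\label{secRandom}

Let $U_0,U_1,\dots$ be i.i.d.\ and independent of $\bar X_0\sim\mu_0$ and of $(\xi_k)$. Consider
\[
\bar X_{k+1}=\bar X_k+h\bar b(\bar X_k,U_k)+\sqrt h\,\xi_{k+1}\,.
\]

\begin{corollary}
Let $\sigma,\alpha>0$. Suppose that $\E\bar b(x,U_0)=b(x)$ and $\E|\bar b(x,U_0)-b(x)|^2\le\sigma^2(1+|x|^2)h^\alpha$ for all $x$. There are constants $\bar C_1,\bar C_2$ such that, for all $h\le1\wedge\frac K{4L^2+2\sigma^2}$ and $k\ge0$,
\[
W_j(\cL(\bar X_k),\pi)\le W_j(\cL(X_k),\pi)+\bar C_j\,h^{\alpha/(2j)}\,,\qquad j=1,2\,.
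\]
\end{corollary}

\begin{proof}
The chain satisfies the recursion in \eqref{perturbed} with $\Delta_k=\bar b(\bar X_k,U_k)-b(\bar X_k)$, which is centred given $\bar X_k$. By \eqref{lyap} and \eqref{lip}, the moments $m_k:=\E|\bar X_k|^2$ obey
\begin{align*}
m_{k+1}&\le m_k+h(D-Km_k)+h^2\big(2|b(0)|^2+2L^2m_k+\sigma^2(1+m_k)\big)\\
&\le(1-Kh/2)m_k+h\big(D+2|b(0)|^2+\sigma^2\big)\,.
\end{align*}
Hence $m_k\le\bar m:=m_0+2(D+2|b(0)|^2+\sigma^2)/K$. Apply Theorem \ref{perturbation} with $\nu_0=\mu_0$ and $\delta=\sigma\sqrt{1+\bar m}\,h^{\alpha/2}$, then use $h^\alpha\le h^{\alpha/2}$ and the triangle inequality.
\end{proof}

\section{Proof of the contraction theorem}\label{secProof}

Fix $\theta\in[0,K/24]$ and write $V=V_\theta$, $r=|x-y|$, $\hat r=|\hat x-\hat y|$ and $R'=|X'-Y'|$. Let
\[
PF(s):=\E F(s+2\sqrt h\,Z)\,,\qquad Z\sim N(0,1)\,.
\]
If $F$ is odd, then $PF(0)=0$.

\begin{lemma}\label{images}
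We have $Y'\sim N(\hat y,hI)$, and $\E F(R')=PF(\hat r)$ for every odd measurable function $F$ of polynomial growth.
\end{lemma}

\begin{proof}
If $\hat r=0$, then $Y'=X'$ and both claims are clear, so let $\hat r>0$. The law of $(X',Y')$ puts mass $(p\wedge q)(z)\,dz$ at $(z,z)$ and mass $(p-q)^+(z)\,dz$ at $(z,Tz)$. The involution $T$ preserves Lebesgue measure and exchanges $p$ and $q$. So $Y'$ has density $p\wedge q+(q-p)^+=q$.

Let $\ell(z):=\langle2z-\hat x-\hat y,\hat x-\hat y\rangle/\hat r$ be twice the signed distance from $z$ to the mirror. Then $|z-Tz|=|\ell(z)|$, $\ell(Tz)=-\ell(z)$ and $\{p>q\}=\{\ell>0\}$. Therefore
\[
\E F(R')=\int_{\ell>0}F(\ell)\,p\,dz-\int_{\ell>0}F(\ell)\,q\,dz=\int_{\ell>0}F(\ell)\,p\,dz+\int_{\ell<0}F(\ell)\,p\,dz=\E F(\ell(X'))\,,
\]
where we substituted $z\mapsto Tz$ in the second integral and used that $F$ is odd. Finally, $\ell(X')\sim N(\hat r,4h)$.
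\end{proof}

\begin{lemma}\label{smoothing}
For $s\ge0$ we have $Pg(s)=g\big(s/\sqrt{1+8Lh}\big)$ and $PV(s)\le(1+Kh/4)V(s)$.
\end{lemma}

\begin{proof}
All the functions involved vanish at $0$, so we compare derivatives. The first claim follows from the Gaussian integral
\[
(Pg)'(s)=\E e^{-L(s+2\sqrt hZ)^2}=(1+8Lh)^{-1/2}\,e^{-Ls^2/(1+8Lh)}\,.
\]
For the second, $V'''(s)=3\theta(1+\theta s^2)^{-5/2}\le3\theta$ on $\bR$. Taylor's formula for $V'$ gives
\[
(PV-V)'(s)=\E\big[V'(s+2\sqrt hZ)-V'(s)\big]\le\tfrac12\cdot3\theta\cdot4h\le Kh/4\,.
\]
Hence $PV(s)\le V(s)+Khs/4\le(1+Kh/4)V(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contraction}]
By \eqref{lip} we always have $\hat r\le(1+Lh)r$. If $r>\cR$, then \eqref{diss} gives $\hat r^2\le(1-2Kh+L^2h^2)r^2\le(1-Kh)r^2$, so $\hat r\le(1-Kh/2)r$.

\emph{The term $g$ decreases at every distance.} As $Lh\le1$,
\[
\frac{1+Lh}{\sqrt{1+8Lh}}\le\frac{1+Lh}{1+2Lh}\le1-\frac{Lh}3\,.
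\]
Since $g'\ge e^{-Lr^2}$ on $[0,r]$, the two lemmas give
\begin{equation}\label{gstep}
\E g(R')\le g\big((1-Lh/3)r\big)\le g(r)-\tfrac13Lh\,re^{-Lr^2}\,.
\end{equation}

\emph{The term $V$ decreases at large distances.} By the lemmas, $\E V(R')\le(1+Kh/4)V(\hat r)$. Moreover $V(\lambda r)\le\max(\lambda,\lambda^2)V(r)$ for $\lambda\ge0$. Using $Kh\le Lh\le1$, we obtain
\[
\E V(R')\le\begin{cases}(1+Kh/4)(1-Kh/2)\,V(r)\le(1-Kh/4)\,V(r)&\text{if }r>\cR\,,\\
(1+Lh/4)(1+Lh)^2\,V(r)\le(1+4Lh)\,V(r)&\text{if }r\le\cR\,.\end{cases}
\]
For $r\le\cR$ the definition of $M$ gives $V(r)\le\frac M{13}re^{-Lr^2}$. Since $4L+K/4\le\frac{13}3L$, in both cases
\begin{equation}\label{Vstep}
\E V(R')\le(1-Kh/4)V(r)+\tfrac13MLh\,re^{-Lr^2}\,.
\end{equation}

Adding $M$ times \eqref{gstep} to \eqref{Vstep} and using \eqref{compare}, we conclude that
\[
\E f_\theta(R')\le f_\theta(r)-\tfrac14Kh\,V(r)\le(1-ch)f_\theta(r)\,.\qedhere
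\]
\end{proof}

\section{Appendix: The truncated coupling}

Nothing above depends on this appendix. It explains why Theorem \ref{contraction} is not stated for the particular coupling in \cite[Theorem 2.1]{MMS}. As defined in the arXiv text, that coupling is synchronous whenever the full $d$-dimensional increment satisfies $|\sqrt h\,\xi|\ge m$, where $m$ depends only on $L,K,\cR$. Read literally, it cannot contract uniformly in $d$.

Indeed, let $\Pi$ be the projection onto the closed unit ball and $b(x)=2\Pi(x)-x$. Assumptions \ref{ass} hold in every dimension with $L=3$, $K=1/2$ and $\cR=8$. For $x=0$ and $|y|=1$ we have $\hat r=1+h$. For fixed $h$ and any strictly increasing cost $F\ge0$ that does not depend on $d$, the truncated coupling then gives
\[
\E F(|X'-Y'|)\ge\mathbb P\big(|\sqrt h\,\xi|\ge m\big)\,F(1+h)\longrightarrow F(1+h)>F(1)\qquad\text{as }d\to\infty\,.
\]
The one-dimensional computations in \cite{MMS} correspond to truncating only the component of $\xi$ along $\hat x-\hat y$; a directional truncation is used in \cite{HL}. The point does not affect Theorem \ref{main}. The cost of \cite{MMS} is also comparable to $r+r^2$, with constants depending only on $L,K,\cR$, so our bounds hold with that cost too after adjusting $C_1$ and $C_2$.

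\end{document}
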